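\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Double recurrence without commutativity for distal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ and $S$ be measure preserving transformations of a probability space, with no algebraic relation between them. We prove that if $T$ is distal and $\mu(A)>0$, then $\mu(A\cap T^{-n}A\cap S^{-n}A)>0$ for a syndetic set of $n$. This settles the distal case of a recurrence problem of Frantzikinakis and Host.
\end{abstract}
\maketitle

\section{Introduction}

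Let $T$ and $S$ be invertible measure preserving transformations of a standard probability space $(X,\mathcal B,\mu)$, and let $\mu(A)>0$. We ask whether
\begin{equation}\label{rec}
\mu(A\cap T^{-n}A\cap S^{-n}A)>0\quad\text{for some } n\geq1.
\end{equation}
This holds when $T$ and $S$ commute \cite{FK} or generate a nilpotent group \cite{BL}. It can fail for two Bernoulli shifts \cite[p.~40]{Fbook}. In \cite{FH} N. Frantzikinakis and B. Host obtained recurrence along the iterates $n,n^2$ assuming only that $T$ has zero entropy, and they asked about the iterates $n,n$. They pointed out that they could not decide \eqref{rec} even when $T$ and $S$ are isomorphic to distal skew products of the two dimensional torus. Zero entropy has since turned out to be too weak an assumption.
\begin{itemize}
\item The averages of $f(T^nx)g(S^nx)$ can diverge for two transformations of zero entropy \cite{Au2,HSY,Ry}.
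\item The recurrence \eqref{rec} can fail for two such transformations \cite{KS}.
\end{itemize}
We show that for distal systems the answer is positive. Only one of the two transformations has to be distal, its distal tower may have any height, and neither has to be ergodic.

\begin{theorem}
Let $(X,\mu,T)$ be a distal system and let $(Y,\nu,S)$ be any system. Let $A\subset X$ and $B\subset Y$ be measurable. There are sets $A'\subset A$ and $B'\subset B$ with $\mu(A\setminus A')=\nu(B\setminus B')=0$ such that for every pair $(x,y)\in A'\times B'$
$$\liminf_N\frac1N\sum_{n=1}^N1_A(T^nx)1_B(S^ny)>0 .$$
\end{theorem}

Since no pair of $A'\times B'$ is excluded, we may take $x=y$ when the two transformations act on the same space. This leads to the second result.

\begin{theorem}
Let $T$ and $S$ be invertible measure preserving transformations of $(X,\mathcal B,\mu)$, with $T$ distal. If $\mu(A)>0$ then
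$$\liminf_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}\mu(A\cap T^{-n}A\cap S^{-n}A)>0 .$$
In particular the set of $n$ for which \eqref{rec} holds is syndetic.
\end{theorem}

Theorem 1 is a measurable version of Furstenberg's theorem that distal points are product recurrent \cite[Theorem 9.11]{Fbook}. Ergodic distal systems have topologically distal models \cite{L1}, but the topological theorem does not apply, since $A$ may have empty interior in the model. Convergence on a product of two sets of full measure was studied in \cite{LRR} under the name of weak disjointness. We make no claim about convergence.

The main step is a density theorem for compact groups (lemma 6). It implies that a measurable subset $A$ of a compact metrizable group has a subset $A'$ of the same measure such that $u_1^{-1}A\cap\theta(u_2^{-1}A)$ has positive measure for all $u_1,u_2\in A'$ and \emph{all} automorphisms $\theta$. In infinite dimension there are uncountably many $\theta$, and they need not preserve any basis of neighborhoods. We replace Lebesgue differentiation by an argument of Chevalley--Warning type.

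\section{Inequalities for polynomials over finite fields}

Let $q$ be a prime, $r,d\geq1$, $Q=q^r$ and $E=\F_q^{rd}$. Let $\Bbbk$ be the field of rational functions over $\F_Q$ in the indeterminates $t_{js}$, where $1\leq j\leq d$ and $1\leq s\leq rd$. Put
$$\xi_j(e)=\sum_s t_{js}e_s\qquad(e\in E).$$
We denote by $\Pol_D$ the space of functions $E\to\Bbbk$ that are polynomials of total degree at most $D$ in $\xi_1,\dots,\xi_d$. It is translation invariant, and $\Pol_D\Pol_{D'}\subset\Pol_{D+D'}$.

By a \emph{coordinate system} we mean an $\F_q$-linear isomorphism $(z_1,\dots,z_d):E\to\F_Q^d$. Every coordinate system is obtained from $(\xi_j)$ by giving values to the $t_{js}$. A minor that is nonzero after this substitution was nonzero before it. So the matrix of values of given monomials at given points has rank at least as large for $(\xi_j)$ as for $(z_j)$. We refer to this as \emph{specialization}.

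A set $Z\subset E$ is \emph{thin} if there is a coordinate system with the following property: for each $l$, on the points of $Z$ with prescribed $z_1,\dots,z_{l-1}$, the coordinate $z_l$ takes at most $Q/d$ values. Subsets of thin sets are thin.

\begin{lemma}
\begin{enumerate}
\item[(a)] If $f\in\Pol_D$ with $D<d(Q-1)$, then $\sum_{e\in E}f(e)=0$.
\item[(b)] The indicator of an $\F_q$-subspace of codimension $c$ belongs to $\Pol_{cQ}$.
\item[(c)] Every function on a thin set extends to an element of $\Pol_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s(a)$ be the sum of the digits of $a$ in base $q$. Considering separately the $r$ lowest digits and the others, we see that
$$a-(Q-1)\geq Q\big(s(a)-r(q-1)\big).$$
Hence $\sum_ja_j<d(Q-1)$ implies $\sum_js(a_j)<rd(q-1)$. Each $\xi_j^{q^l}$ is $\F_q$-linear on $E$. So $\prod_j\xi_j^{a_j}$ agrees with a polynomial of degree less than $rd(q-1)$ in $e_1,\dots,e_{rd}$. Every monomial of this polynomial has an exponent less than $q-1$, and therefore has sum zero.

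(b) By specialization the $rd$ functions $\xi_j^{q^l}$, $0\leq l<r$, are linearly independent. Thus they span the $\F_q$-linear maps from $E$ to $\Bbbk$. Every linear form $\ell:E\to\F_q$ is then in $\Pol_{Q/q}$, and $1-\ell^{q-1}\in\Pol_Q$. Multiply $c$ such functions.

(c) Let $Z$ be thin and $w\in Z$. Form the product of the factors $z_l-b$, where $1\leq l\leq d$ and $b\neq z_l(w)$ is a value of $z_l$ at a point of $Z$ whose first $l-1$ coordinates are those of $w$. This product has degree at most $Q$, and $w$ is the only point of $Z$ at which it is nonzero. So the monomials of degree at most $Q$ have rank $|Z|$ on $Z$. We conclude by specialization.
\end{proof}

The closure operation in the next lemma, and the bound (b), are modelled on the finite degree Zariski closure of Nie and Wang \cite{NW}. Counting monomials near the middle degree is an idea used by Smolensky \cite{Sm}.

\begin{lemma}
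For every $\rho\geq1$ there is $d=d(\rho)$ such that, for all $q$ and $r$, there is an operation $U\mapsto\cl U$ on the subsets of $E=\F_q^{rd}$ with the following properties.
\begin{enumerate}
\item[(a)] It commutes with all invertible affine maps of $E$.
\item[(b)] $|\cl U|\leq3|U|$.
\item[(c)] If $0\notin\cl U_1\cup\cl U_2$ and $V$ is a subspace of codimension at most $2\rho$, then $V\setminus(U_1\cup U_2)$ is not thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=d(Q-1)/2-(\rho+1)Q$. If $a$ is uniform on $\{0,\dots,Q-1\}$, then $a/Q$ is bounded by $1$ and has variance at least $1/16$. By the Berry--Esseen theorem, the proportion of vectors in $\{0,\dots,Q-1\}^d$ with sum at most $D$ tends to $1/2$ as $d\to\infty$, uniformly in $Q$. Choose $d$ so that it is at least $1/3$. By specialization $\dim\Pol_D\geq|E|/3$.

Let $\cl U$ be the set of common zeros of the elements of $\Pol_D$ that vanish on $U$.

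(a) Translations preserve $\Pol_D$. For $g\in GL(E)$ the substitution $t\mapsto tg$ defines an automorphism $\sigma$ of $\Bbbk$ with $\xi_j(ge)=\sigma(\xi_j(e))$. If $f\in\Pol_D$ then $\sigma^{-1}\circ f\circ g\in\Pol_D$. So $g$ permutes the zero sets of the elements of $\Pol_D$.

(b) Choose $I\subset E$ with $|I|\geq|E|/3$ such that the evaluations at the points of $I$ are independent functionals on $\Pol_D$. The translates of $I$ have the same property, and one of them contains at least $|\cl U|/3$ points of $\cl U$. The evaluations at these points lie in the span of the evaluations at the points of $U$.

(c) Suppose that $Z=V\setminus(U_1\cup U_2)$ is thin. It contains $0$. Take $f_i\in\Pol_D$ vanishing on $U_i$ with $f_i(0)\neq0$, and take $h\in\Pol_Q$ equal to $1_{\{0\}}$ on $Z$. The product $f_1f_21_Vh$ is nonzero only at $0$. Its degree is at most $2D+2\rho Q+Q=d(Q-1)-Q$. This contradicts lemma 1(a).
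\end{proof}

Let us indicate how this lemma works in the simplest case, the group $K=\F_2^{\N}$. Approximate $A\subset K$ by a set $B$ depending on $\rho$ coordinates, so that $U=B\setminus A$ is small. Take $Q\geq d$ and a Haar random linear map $\psi:E\to K$. By (a) and (b), for most $u\in K$ the event $0\in\cl\psi^{-1}(U-u)$ has probability less than $1/2$. Let $u_1,u_2\in B$ be two such points and let $\theta$ be any automorphism. Since $\theta\psi$ has the same law as $\psi$, part (c) gives, with positive probability, some $e\neq0$ with $u_1+\psi(e)\in A$ and $u_2+\theta\psi(e)\in A$. As $\psi(e)$ is Haar distributed, $(A-u_1)\cap\theta^{-1}(A-u_2)$ has positive measure.

For connected groups we will use $q$-torsion points and let $q\to\infty$. This is why we need general thin sets, and why $d$ must not depend on $q$.

\section{A density theorem for compact groups}

Compact groups are assumed metrizable, subgroups closed, and homomorphisms continuous. We write $m_K$ for the Haar probability of $K$. A subgroup of $K\times K$ is \emph{full} if it projects onto both factors.

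Let $\Omega$ be a standard probability space and let $X=\Omega\times K$ carry the product measure $\mu$. We write $(\omega,u)k=(\omega,uk)$. For $\x=(x_1,x_2)\in X^2$ and a subgroup $J$ of $K\times K$ put
$$\tau_J(\x;A_1,A_2)=m_J\{j:\ x_1j_1\in A_1,\ x_2j_2\in A_2\}.$$
When a set $A$ is fixed we abbreviate $\tau_J(\x;A,A)$ to $\tau_J(\x)$. If $H$ is a subgroup of $J$ with projections $L_1,L_2$, then
\begin{equation}\label{fub}
\tau_J(\x)=\int_J\tau_H(\x j)\,dm_J(j),
\end{equation}
\begin{equation}\label{lip}
|\tau_H(\x)-\tau_H(\x')|\leq\sum_{i=1}^2\int_{L_i}|1_A(x_il)-1_A(x_i'l)|\,dm_{L_i}(l).
\end{equation}

We call $K$ \emph{good} if, for every $\Omega$ and every Borel set $A\subset X$, there is a Borel set $A'\subset A$ of the same measure such that $\tau_J(\x)>0$ for all $\x\in A'\times A'$ and all full $J$. Two remarks will be used freely.
\begin{itemize}
\item Replacing $\Omega$ by $\Omega\times\N$, we can treat a countable family of sets at once. There is then one null set outside which $\tau_J(\x;A_1,A_2)>0$ whenever $x_i\in A_i$ and $A_1,A_2$ are in the family.
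\item A quotient of a good group is good. Indeed we can pull back $A$ and $J$. The image of the resulting set $A'$ is analytic, so it contains a Borel set of the same measure.
\end{itemize}

\begin{lemma}
Let $A\subset X$ be Borel and let $L_1,L_2$ be normal subgroups of $K$. There are countable families $\mathcal C_i$ of $L_i$-invariant Borel subsets of $X$ with the following property. Let $\x\in X^2$, and let $J$ be a subgroup of $K\times K$ such that $H=J\cap(L_1\times L_2)$ projects onto $L_1$ and $L_2$. Suppose that $\tau_H(\x)>0$, and that $\tau_J(\x;C_1,C_2)>0$ whenever $x_i\in C_i\in\mathcal C_i$. Then $\tau_J(\x)>0$.
\end{lemma}

\begin{proof}
Let $\mathcal C_i$ consist of the sets
$$C_i(\phi,\epsilon,O)=\Big\{(\omega,u):\ u\in OL_i,\ \int_{L_i}|1_A(\omega,ul)-\phi(ul)|\,dm_{L_i}(l)<\epsilon\Big\},$$
where $\phi$ is in a countable dense subset of $C(K)$, $\epsilon$ is rational, and $O$ is in a countable base of $K$.

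Write $x_i=(\omega_i,u_i)$ and take a rational $0<\epsilon<\tau_H(\x)/6$. Choose $\phi_i$ for which the integral above is less than $\epsilon$ at $x_i$. Choose an open neighborhood $V$ of the identity in $J$ with $|\phi_i(u_iv_il)-\phi_i(u_il)|<\epsilon$ for $v\in V$ and $l\in L_i$.

The image of the compact set $J\setminus VH$ in $K/L_1\times K/L_2$ misses the identity. So there are basic sets $O_i\ni u_i$ such that every $j\in J$ with $u_ij_i\in O_iL_i$ for $i=1,2$ lies in $VH$. Put $C_i=C_i(\phi_i,\epsilon,O_i)$. If $\x j\in C_1\times C_2$, then $j\in vH$ with $v\in V$, and $\x v\in C_1\times C_2$. By \eqref{lip},
$$\tau_H(\x j)=\tau_H(\x v)\geq\tau_H(\x)-6\epsilon>0 .$$
These $j$ form a set of positive measure, and \eqref{fub} finishes the proof.
\end{proof}

\begin{lemma}
A compact abelian group that is connected, or has prime exponent $p$, is good.
\end{lemma}

\begin{proof}
By duality such a group is a quotient of $K=\Lambda^{\N}$, where $\Lambda$ is the dual of $\mathbb Q$ or of $\F_p$. It suffices to treat this $K$. We write it additively and fix $A$.

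Call a subgroup \emph{linear} if its annihilator is a vector subspace of the dual. In exponent $p$ all subgroups are linear. In the connected case the linear subgroups are the connected ones. In that case the identity component $J^0$ of a full subgroup $J$ is full. By \eqref{lip} the function $j\mapsto\tau_{J^0}(\x+j)$ is continuous, so $\tau_{J^0}(\x)>0$ implies $\tau_J(\x)>0$. We may therefore assume that $J$ is linear.

Let $H_s$ be the set of $j\in J$ such that the first $s$ coordinates of $j_1$ and of $j_2$ vanish. These linear subgroups decrease from $H_0=J$ to $\{0\}$.

\smallskip\noindent\emph{Step 1. There is a Borel set $A^*\subset A$ of the same measure such that, for all $\x\in A^*\times A^*$, all linear full $J$ and all $s$,}
\begin{equation}\label{null}
\tau_J(\x)=0\quad\Longrightarrow\quad\tau_{H_s}(\x)=0 .
\end{equation}
Let $L_1,L_2$ be the projections of $H_s$. Then $H_s=J\cap(L_1\times L_2)$. Each $L_i$ is linear, and $K/L_i$ is a quotient of $J/H_s$, so its dual is finite dimensional. Let $\bar J$ be the image of $J$ in $K/L_1\times K/L_2$. A countable vector space has only countably many finite dimensional subspaces. Hence only countably many triples $(L_1,L_2,\bar J)$ occur, and we can treat them one at a time.

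Fix a triple and take the families of lemma 3. Let $\eta_k$ be the normalized restriction of $m_{\bar J}$ to the ball of radius $1/k$ about $0$. For $C\in\mathcal C_i$ the functions $x\mapsto\eta_k\{j:x+j_i\in C\}$ tend to $1_C$ in $L^1(\mu)$. Along a subsequence they converge outside one null set, for all $C$ and both $i$. If $x_i\in C_i$ are outside this set, both values eventually exceed $1/2$, and so $\tau_J(\x;C_1,C_2)>0$. Lemma 3 gives \eqref{null}.

\smallskip\noindent\emph{Step 2. Bad points.}
Fix $\epsilon>0$. Give $\Omega$ a Polish topology and choose a compact set $F\subset A^*$ with $\mu(A\setminus F)<\epsilon$. List all the characters $\chi_1,\chi_2,\dots$ of $K$, with values in $\mathbb T=\mathbb R/\Z$. Put
$$\kappa_R=(\chi_1,\dots,\chi_R),\qquad\Gamma_R=\kappa_R(K),\qquad F_R=F+\ker\kappa_R .$$
The compact sets $F_R$ decrease to $F$. Choose $\rho$ and a $\ker\kappa_\rho$-invariant Borel set $B$ with $\mu(B\triangle F)<\epsilon$. Let $d=d(\rho)$ be given by lemma 2. For $R\geq\rho$ the set $B\setminus F_R$ has measure less than $\epsilon$. It is $\ker\kappa_R$-invariant, so the condition $x+g\in B\setminus F_R$ makes sense for $g\in\Gamma_R$.

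Let $q$ run through all primes in the connected case, and through the constant sequence $p,p,\dots$ otherwise. We write $G[q]$ for the $q$-torsion subgroup of $G$. Take $r=2R$, $E=\F_q^{rd}$ and a linear surjection $\psi:E\to\Gamma_R[q]$. Put
$$U(x,\psi)=\{e\in E:\ x+\psi(e)\in B\setminus F_R\}.$$
We say that $x$ is \emph{$(R,q)$-bad} if $0\in\cl U(x,\psi)$. Two surjections differ by an element of $GL(E)$. So by lemma 2(a) \emph{this does not depend on $\psi$}. Also $x+\psi(e)$ is bad exactly when $e\in\cl U(x,\psi)$. By lemma 2(b),
\begin{equation}\label{bad}
\mu\{x:\ x\text{ is $(R,q)$-bad}\}=\int\frac{|\cl U(x,\psi)|}{|E|}\,d\mu(x)\leq3\epsilon .
\end{equation}

\smallskip\noindent\emph{Step 3. Let $x_1,x_2\in F\cap B$, and suppose $\tau_J(\x)=0$ for a linear full $J$. Then for all large $R$, and all $q$ far enough in the sequence (depending on $R$), one of $x_1,x_2$ is $(R,q)$-bad.}

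Let $W=\{j\in J:\x+j\in F\times F\}$, and define $W_R$ in the same way from $F_R$. Applying \eqref{null} to $\x+j$ for $j\in W$, we get
$$m_{H_s}(W-j)=0\quad\text{for all }j\in J\text{ and all }s.$$
If $M\subset J$ is closed, then $j\mapsto m_{H_s}(M-j)$ is upper semicontinuous. So if closed sets $M_n$ decrease to $M$ and $m_{H_s}(M-j)<1/d$ for all $j$, the same holds for $M_n$ when $n$ is large, by compactness. We apply this first to $W+H_t\downarrow W$ and then to $W_R+H_t\downarrow W+H_t$. We obtain $0=s_0<\dots<s_d$ such that, for all large $R$,
$$m_{H_{s_{l-1}}}(W_R+H_{s_l}-j)<1/d\qquad(j\in J,\ 1\leq l\leq d).$$

Fix such an $R$. Let $G_l$ and $\overline W$ be the images of $H_{s_l}$ and $W_R$ in $\Gamma_R\times\Gamma_R$. The set $W_R$ is the whole preimage of $\overline W$ in $J$, so the last inequality passes to the images. We claim that for $q$ far enough,
\begin{equation}\label{tors}
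m_{G_{l-1}[q]}(\overline W+G_l-g)<1/d\qquad(g\in G_0,\ 1\leq l\leq d),
\end{equation}
and that both projections $G_0[q]\to\Gamma_R[q]$ are onto.

In exponent $p$ there is nothing to prove. In the connected case the $G_l$ are tori, and $m_{G_l[q]}\to m_{G_l}$ weakly. If \eqref{tors} failed for infinitely many $q$, we could assume that $l$ is fixed and that the corresponding points $g$ converge. The inequality for $m_{G_{l-1}}$ would then fail at the limit point, because $\overline W+G_l$ is closed. Finally a surjection of tori is onto on the $q$-torsion as soon as $q$ does not divide the number of components of its kernel.

Since $G_{l-1}[q]\subset\mathbb T^{2R}$ has dimension at most $r$ over $\F_q$, there are $\F_q$-linear surjections $\Psi_l:\F_Q\to G_{l-1}[q]$. Choose a coordinate system on $E$ and put
$$\Psi=(\psi_1,\psi_2)=\Psi_1(z_1)+\dots+\Psi_d(z_d):\ E\to G_0[q].$$
At a point of $\Psi^{-1}(\overline W)$ we have $\Psi_1(z_1)+\dots+\Psi_l(z_l)\in\overline W+G_l$ for each $l$. By \eqref{tors}, the set $\Psi^{-1}(\overline W)$ is thin.

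Let $V$ be the subspace on which the first $\rho$ coordinates of $\psi_1$ and of $\psi_2$ vanish. Its codimension is at most $2\rho$. For $e\in V$ we have $x_i+\psi_i(e)\in B$. Therefore
$$V\setminus\big(U(x_1,\psi_1)\cup U(x_2,\psi_2)\big)\subset\Psi^{-1}(\overline W).$$
By lemma 2(c), $0\in\cl U(x_i,\psi_i)$ for some $i$. As $\psi_i$ maps onto $\Gamma_R[q]$, this $x_i$ is bad.

\smallskip\noindent\emph{Step 4. Conclusion.}
Let $\phi_n:X\to[0,1]$ be Borel functions with integrals at most $3\epsilon$. By weak compactness in $L^2$ and Mazur's lemma, there are convex combinations $\phi_n'$ of $\{\phi_m:m\geq n\}$ that converge a.e. The function $\phi=\limsup\phi_n'$ has integral at most $3\epsilon$, and for every pair
$$\phi(x_1)+\phi(x_2)\geq\liminf_n\big(\phi_n(x_1)+\phi_n(x_2)\big).$$
Apply this to the indicators of the sets in \eqref{bad}, first in $q$ and then in $R$. We get a function $\phi\geq 0$, with integral at most $3\epsilon$, such that $\phi(x_1)+\phi(x_2)\geq1$ for every pair as in step 3.

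Put $A_\epsilon=F\cap B\cap\{\phi<1/2\}$. Then $\mu(A\setminus A_\epsilon)\leq8\epsilon$, and $\tau_J>0$ on $A_\epsilon\times A_\epsilon$ for all full $J$. The set $A'=\liminf_kA_{2^{-k}}$ has the same measure as $A$, and any two of its points lie in a common $A_{2^{-k}}$.
\end{proof}

A normal subgroup $N$ of $K$ is called \emph{stable} if $J\cap(N\times N)$ is full in $N\times N$ for every full $J\subset K\times K$.

\begin{lemma}
Suppose that every nontrivial subgroup $N$ of $K$ has a stable subgroup $N'\neq N$ with $N/N'$ good. Then $K$ is good.
\end{lemma}

\begin{proof}
Taking for $J$ a graph shows that stable subgroups are invariant under automorphisms. It follows that a stable subgroup of a stable subgroup is normal and stable. By compactness a decreasing intersection of stable subgroups is stable.

Put $N_0=K$ and $N_{\alpha+1}=N_\alpha'$, and take intersections at limit ordinals. As $K$ is second countable, we reach the trivial group at a countable ordinal. For $\beta<\alpha$ the group $N_\beta/N_\alpha$ is stable in $K/N_\alpha$, as one sees by pulling back $J$. We show by induction that $K/N_\alpha$ is good.

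At a successor we have a group $G$ and a stable subgroup $L$ such that $L$ and $G/L$ are good. Use lemma 3 with $L_1=L_2=L$. A Borel section identifies $\Omega\times G$ with $(\Omega\times G/L)\times L$. So, after removing a null set from $A$, the goodness of $L$ gives $\tau_H(\x)>0$ on $A\times A$. The goodness of $G/L$ gives the hypothesis on the sets $C_i$.

At a limit we have stable subgroups $L_k$ of $G$, decreasing to the identity, with $G/L_k$ good. Put
$$A_k=\big\{x:\ m_{L_k}\{l:xl\in A\}>2/3\big\}.$$
By the martingale theorem almost every point of $A$ is in $A_k$ for all large $k$. So for $x_1,x_2\in A$ outside a null set there is $k$ with $\tau_J(\x;A_k,A_k)>0$ for all full $J$. Let $H=J\cap(L_k\times L_k)$. If $\x j\in A_k\times A_k$ then $\tau_H(\x j)\geq1/3$. Now use \eqref{fub}.
\end{proof}

\begin{lemma}
Every compact group is good.
\end{lemma}

\begin{proof}
Suppose that a rule assigns to each compact group $N$ a normal subgroup $N^\flat$, and that every surjection $N_1\to N_2$ maps $N_1^\flat$ onto $N_2^\flat$. Then $N^\flat$ is stable, because $J^\flat$ is a full subgroup of $N^\flat\times N^\flat$.

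The rules $N^\flat=\overline{[N,N]}$ and $N^\flat=\overline{[N,N]N^p}$ have this property. If $N$ has a nontrivial abelian quotient, one of them gives a proper subgroup whose quotient is covered by lemma 4. In particular, by lemma 5, all compact abelian groups are good.

Any other nontrivial $N$ has a nontrivial Lie quotient, and hence a nonabelian simple quotient $\Theta$. Here $\Theta$ is finite, or is a connected Lie group with trivial center. Consider the rule that takes the intersection of the kernels of all surjections onto $\Theta$. The group $N/N^\flat$ is a finite or countable power of $\Theta$. The normal subgroups of such a power are subproducts, so its quotients are again powers of $\Theta$. This shows that the rule is compatible with surjections. By lemma 5 it remains to prove that $\Theta^{\N}$ is good.

Let $\Lambda=\Z/|\Theta|\Z$ if $\Theta$ is finite and $\Lambda=\mathbb T$ otherwise. Fix a Borel bijection $\iota:\Lambda\to\Theta$ carrying $m_\Lambda$ to $m_\Theta$. Let $\mathrm{Aff}$ be the compact group of maps $s\mapsto g\theta(s)$, with $g\in\Theta$ and $\theta\in\mathrm{Aut}(\Theta)$. For $\gamma\in\mathrm{Aff}^{\N}$ define the measure preserving bijection
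$$\Phi_\gamma:\Lambda^{\N}\to\Theta^{\N},\qquad(\Phi_\gamma c)(n)=\gamma(n)\,\iota(c(n)).$$
Given $A\subset\Omega\times\Theta^{\N}$, let $\tilde A=\{(\omega,\gamma,c):(\omega,\Phi_\gamma c)\in A\}$. Since $\Lambda^{\N}$ is good, we get a set $\tilde A'$, the parameter space being $\Omega\times\mathrm{Aff}^{\N}$. Let $A'$ be the set of $(\omega,u)\in A$ with $(\omega,\gamma,\Phi_\gamma^{-1}u)\in\tilde A'$ for almost every $\gamma$. By Fubini's theorem it has the same measure as $A$.

Let $x_i=(\omega_i,u_i)\in A'$ and let $J$ be full. By Goursat's lemma $J$ is given by an isomorphism between two quotients of $\Theta^{\N}$, and this isomorphism matches the simple factors. So there are $I\subset\N$, an injection $\beta:I\to\N$ and $a_n\in\mathrm{Aff}$ with
$$(u_1,u_2)J=\{(v_1,v_2):\ v_2(\beta n)=a_nv_1(n)\text{ for }n\in I\}.$$
There is a random pair $(\gamma_1,\gamma_2)$, with both terms Haar distributed, such that $\gamma_2(\beta n)=a_n\gamma_1(n)$ for $n\in I$. Fix a value of this pair for which both points $\tilde x_i=(\omega_i,\gamma_i,\Phi_{\gamma_i}^{-1}u_i)$ are in $\tilde A'$.

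The map $\Phi_{\gamma_1}\times\Phi_{\gamma_2}$ carries the full subgroup
$$\tilde J=\{(c_1,c_2):\ c_2(\beta n)=c_1(n)\text{ for }n\in I\}$$
onto $(u_1,u_2)J$, and it carries Haar measure to Haar measure. Hence $\tau_J(\x;A,A)=\tau_{\tilde J}(\tilde\x;\tilde A,\tilde A)>0$.
\end{proof}

For systems that are not ergodic we need to let the group vary.

\begin{lemma}
Let $G$ be a compact group. Let $\mu$ be a probability on $\Omega\times G$ whose conditional measures $\mu_\omega$ are Haar measures on left cosets of subgroups $K_\omega$. Every Borel set $A$ has a Borel subset $A'$ of the same measure such that, for all $x_i=(\omega_i,u_i)\in A'$, the measure $\mu_{\omega_i}$ is carried by $u_iK_{\omega_i}$ and
$$\inf_J\tau_J(\x)>0 .$$
The infimum is over the subgroups of $G\times G$ with projections $K_{\omega_1}$ and $K_{\omega_2}$.
\end{lemma}

\begin{proof}
We first construct a compact group $K$ that maps onto every compact group. A compact Lie group has countably many conjugacy classes of subgroups \cite{Pa}. So there are countably many compact Lie groups up to isomorphism and, by considering graphs, countably many homomorphisms between two of them up to conjugation.

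We build compact Lie groups $1=M_0\leftarrow M_1\leftarrow\cdots$, with surjective maps, meeting the following requirements. For any surjections $a:M_n\to L$ and $b:L'\to L$ of compact Lie groups, some later $M_m$ has a surjection onto $L'$ that lifts $a$. One requirement is met by putting $M_{m+1}=M_m\times_LL'$. Conjugating $a$ or $b$ gives an equivalent requirement, so countably many steps meet them all. Every compact group is the inverse limit of a sequence of Lie groups. Hence $K=\varprojlim M_n$ maps onto it.

The space $G\times\mathrm{Hom}(K,G)$ is Polish. By the Jankov--von Neumann selection theorem \cite[18.1]{Ke}, outside a null set we can choose $(g_\omega,\theta_\omega)$ in it, as a Borel function of $\omega$, so that $k\mapsto g_\omega\theta_\omega(k)$ carries $m_K$ to $\mu_\omega$. Then $\theta_\omega(K)=K_\omega$.

Pull $A$ back by $(\omega,k)\mapsto(\omega,g_\omega\theta_\omega(k))$ and apply lemma 6. Let $A'$ be a Borel set, of the same measure as $A$, inside the image of the set obtained. For $J$ as in the statement, $(\theta_{\omega_1}\times\theta_{\omega_2})^{-1}J$ is full and maps onto $J$. So $\tau_J(\x)>0$.

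The Haar measures of subgroups are the idempotent probabilities \cite{We}. Those with marginals $m_{K_{\omega_1}}$ and $m_{K_{\omega_2}}$ therefore form a weakly compact set. On measures with fixed marginals the mass of a Borel rectangle is continuous, as one sees by approximating the indicators of its sides in $L^1$ by continuous functions. So the infimum is attained.
\end{proof}

\section{Proof of theorem 1}

The proof is an induction on the height of the distal tower. We begin with notation and known facts. The ergodic component of a point $x$ is denoted by $\mu^x$.

\begin{itemize}
\item A \emph{generalized eigenfunction} over a factor $\mathcal Y$ is a measurable map $v:X\to\mathbb C^n$ with $v\circ T=\sigma v$, where $\sigma:X\to U(n)$ is $\mathcal Y$-measurable. Let $\D_0$ be the factor of invariant sets. Let $\D_{\alpha+1}$ be generated by $\D_\alpha$ and the generalized eigenfunctions over it. At limit ordinals take the join. The system has \emph{height at most $\alpha$} if $\D_\alpha$ is the whole $\sigma$-algebra. It is \emph{distal} if this holds for a countable $\alpha$.

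\item By the Furstenberg--Zimmer theory \cite{F77,Zi}, for bounded $f$,
\begin{equation}\label{FZ}
\E(f|\D_{\alpha+1})=0\iff\lim_N\frac1N\sum_{n=1}^N\big\|\E(\bar f\cdot f\circ T^n|\D_\alpha)\big\|_2^2=0 ,
\end{equation}
and the limit always exists. See \cite{Au1,EHK} for the theory without ergodicity.

\item Let $G$ be a compact group and consider a skew product $(\omega,u)\mapsto(T\omega,\sigma(\omega)u)$ on $\Omega\times G$. By Mackey's theorem \cite[Section 3.5]{Gl}, the conditional measures over $\Omega$ of any ergodic invariant probability are Haar measures on left cosets of one subgroup of $G$.
\end{itemize}

The next lemma is standard. It says that $\D_\alpha$ is characteristic for correlations with systems of height at most $\alpha$.

\begin{lemma}
Let $\alpha$ be a countable ordinal.
\begin{enumerate}
\item[(a)] If $X$ is a factor of $\tilde X$ and $f\in L^\infty(X)$, then $\E(f|\D_\alpha(\tilde X))=\E(f|\D_\alpha(X))$. In particular the factor $\D_\alpha$ has height at most $\alpha$.
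\item[(b)] For every joining $\lambda$ of $X_1$ and $X_2$ and every $f\in L^\infty(X_i)$,
$$\E_\lambda\big(f\,|\,\D_\alpha(X_1)\otimes\D_\alpha(X_2)\big)=\E(f|\D_\alpha(X_i)).$$
\item[(c)] A countably generated version of $\D_\alpha(X,\mu)$ is a version of $\D_\alpha(X,\mu^x)$ for almost every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (c), the case $\alpha=0$ is the ergodic theorem and the limit case follows from the martingale theorem. Assume both for $\alpha$.

(a) Clearly $\D_{\alpha+1}(X)\subset\D_{\alpha+1}(\tilde X)$. The limit in \eqref{FZ} is the same in the two systems. Apply this to $f-\E(f|\D_{\alpha+1}(X))$.

(c) Generalized eigenfunctions for $\mu$ are generalized eigenfunctions for almost every $\mu^x$. This gives one inclusion. A conditional expectation on a factor containing $\D_0$ is also the conditional expectation for almost every $\mu^x$. So the limit in \eqref{FZ} is the integral of the limits for the components. Apply this to $1_A-\E(1_A|\D_{\alpha+1})$, with $A$ in a countable generating algebra, to get the other inclusion.

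Part (b) follows from (a), because $\D_\alpha(X_1)\otimes\D_\alpha(X_2)$ lies between $\D_\alpha(X_i)$ and $\D_\alpha(X_1\times X_2,\lambda)$.
\end{proof}

In view of theorem 2 we work with any sequence of intervals $I_N\subset\Z$, with lengths tending to infinity, along which the pointwise ergodic theorem holds for bounded functions in all systems. Theorem 1 is the case $I_N=[1,N]$. For $\x\in X^2$ put
$$\underline d(\x;A_1,A_2)=\liminf_N\frac1{|I_N|}\sum_{n\in I_N}1_{A_1}(T^nx_1)1_{A_2}(T^nx_2).$$

Let $\mathcal A$ be a countable invariant algebra generating the Borel sets. Almost every $x$ is \emph{generic}, in the sense that its orbit visits each $A\in\mathcal A$ with frequency $\mu^x(A)$ along $(I_N)$. Embed $X$ in the compact space $\{0,1\}^{\mathcal A}$. If $x_1,x_2$ are generic, every weak limit point of the empirical measures of $(T^nx_1,T^nx_2)$, $n\in I_N$, is a joining of $\mu^{x_1}$ and $\mu^{x_2}$. We call it a \emph{limit joining} of $\x$. We have
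\begin{equation}\label{min}
\underline d(\x;A_1,A_2)=\min_\lambda\lambda(A_1\times A_2)\qquad(A_1,A_2\in\mathcal A),
\end{equation}
where $\lambda$ runs over the limit joinings. In each argument below $\mathcal A$ is chosen to contain the countably many sets involved, and only generic points are considered.

\smallskip
\noindent{\bfseries Induction Assumption}
\smallskip

\emph{In every system of height at most $\alpha$, each Borel set $A$ has a subset $A'$ of the same measure such that $\underline d(\x;A,A)>0$ for all $\x\in A'\times A'$.}

\smallskip
This is trivial for $\alpha=0$, since then $T$ is the identity a.e. A countable disjoint union of systems of height at most $\alpha$ has height at most $\alpha$. So, as in section 3, the assumption extends to pairs of sets from a countable family, and to points from two different systems.

\begin{lemma}
If the assumption holds for $\alpha$, then it holds for $\alpha+1$.
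\end{lemma}

\begin{proof}
Let $X$ be generated by $\D_\alpha$ and generalized eigenfunctions $v_1,v_2,\dots$, with $v_k\circ T=\sigma_kv_k$. Let $G$ be the product of the corresponding unitary groups and $\sigma=(\sigma_k)$. Extend $X$ to $X\times G$ by $(x,u)\mapsto(Tx,\sigma(x)u)$. The functions $u_k^{-1}v_k$ are invariant. So the extension is generated by its own factor $\D_\alpha$ and by $u$. It suffices to prove the assertion for the extension. We may thus assume that
$$X=\Omega\times G,\qquad T^n(\omega,u)=(T^n\omega,\sigma^{(n)}(\omega)u),$$
where $\Omega$ is the factor $\D_\alpha(X)$. The measure $\mu$ need not be a product.

Since $\D_\alpha\supset\D_0$, the conditional measures $\mu_\omega$ serve for almost every ergodic component. By Mackey's theorem $\mu_\omega$ is Haar measure on a left coset of a subgroup $K_\omega$, which is constant on almost every component. Its Haar measure is the image of $\mu_\omega\times\mu_\omega$ under $(u,v)\mapsto u^{-1}v$, so it depends measurably on $\omega$.

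Fix $A$, a countable base $\mathcal O$ of $G$ containing $G$, and a countable dense subset of $C(G)$. For $\phi$ in this subset and rational $\epsilon>0$ put
$$C(\phi,\epsilon)=\Big\{\omega:\ \int|1_A(\omega,u)-\phi(u)|\,d\mu_\omega(u)<\epsilon\Big\}.$$
Let $\mathcal C$ be a countable invariant algebra on $\Omega$ that contains these sets and the sets $\{\sigma^{(n)}\in O\}$, for $n\in\Z$ and $O\in\mathcal O$. A \emph{box} is a set $(C_1\times O_1)\times(C_2\times O_2)$ with $C_i\in\mathcal C$ and $O_i\in\mathcal O$.

Remove from $A$ the null sets coming from genericity, from the facts just stated about components, from lemma 7, from lemma 8(c), and from the induction assumption for $\mathcal C$. Let $x_i=(\omega_i,u_i)$ be two remaining points, and let $\lambda$ be a limit joining of $\x$. By \eqref{min} we must show that $\lambda(A\times A)>0$.

\smallskip\noindent\emph{Every box containing $\x$ has positive $\lambda$-measure.}
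We use a semigroup argument of the kind familiar from topological dynamics. For $g\in G^2$ write $g\x=((\omega_1,g_1u_1),(\omega_2,g_2u_2))$. Let $\Sigma$ be the set of $g$ such that $\lambda$ charges every box containing $g\x$.

When $\omega_i\in C_i\in\mathcal C$, the restriction of $\lambda$ above $C_1\times C_2$ is nonzero, by the induction assumption. The projections of these restrictions to $G^2$ have nonempty compact supports, which form a downward directed family. Their intersection is $\Sigma\cdot(u_1,u_2)$. So $\Sigma$ is nonempty and closed.

Let $g,h\in\Sigma$ and take a box, with sides $C_i\times O_i$, that contains $gh\x$. Choose basic sets $O_i'\ni g_i$ and $O_i''\ni h_iu_i$ with $O_i'O_i''\subset O_i$. Since $g\in\Sigma$, the orbit of $\x$ visits every box containing $g\x$. So there is $n$ such that, for $i=1,2$,
$$\omega_i\in C_i':=T^{-n}C_i\cap\{\sigma^{(n)}\in O_i'\}.$$
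The box with sides $C_i'\times O_i''$ contains $h\x$, so it has positive measure. The map $T^n\times T^n$ sends it into the given box. Thus $gh\in\Sigma$. A nonempty closed subsemigroup of a compact group contains the identity, and the claim follows.

\smallskip\noindent\emph{Passing from a box to $A\times A$.}
Let $c>0$ be the infimum in lemma 7 and take a rational $0<\epsilon<c/6$. Choose $\phi_i$ with $\omega_i\in C_i:=C(\phi_i,\epsilon)$. Choose a basic set $O_i\ni u_i$ such that $|\phi_i(vk)-\phi_i(u_ik)|<\epsilon$ for $v\in O_i$ and $k\in G$. The corresponding box has positive $\lambda$-measure. Almost every ergodic component of $\lambda$ is a joining of $\mu^{x_1}$ and $\mu^{x_2}$. So it is enough to show that every ergodic joining $\lambda'$ of these measures that charges the box also charges $A\times A$.

By Mackey's theorem the conditional measures of $\lambda'$ over $(\zeta_1,\zeta_2)\in\Omega^2$ are Haar measures on left cosets of a subgroup $J$ of $G^2$. By lemma 8(b) and (c), their marginals are $\mu_{\zeta_1}$ and $\mu_{\zeta_2}$. Since $K_{\zeta_i}=K_{\omega_i}$ almost surely, the projections of $J$ are $K_{\omega_1}$ and $K_{\omega_2}$. Hence $\tau_J(\x)\geq c$.

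For a set of $(\zeta_1,\zeta_2)\in C_1\times C_2$ of positive measure, the coset has the form $(v_1,v_2)J$ with $v_i\in O_i$. Then $\mu_{\zeta_i}$ is carried by $v_iK_{\omega_i}$, and so
$$\int_{K_{\omega_i}}|1_A(\zeta_i,v_ik)-1_A(\omega_i,u_ik)|\,dm_{K_{\omega_i}}(k)<3\epsilon .$$
By \eqref{lip} the conditional measure of $A\times A$ is at least $c-6\epsilon>0$.
\end{proof}

\smallskip
\noindent{\bfseries End of the proof of theorem 1}
\smallskip

Let $\alpha$ be a countable limit ordinal, and suppose that the assumption holds along a sequence $\alpha_k\uparrow\alpha$. Let $X$ have height at most $\alpha$ and put
$$A_k=\{\E(1_A|\D_{\alpha_k})>2/3\}.$$
Almost every point of $A$ is in $A_k$ for all large $k$. So for $x_1,x_2\in A$ outside a null set there is $k$ such that $\lambda(A_k\times A_k)>0$ for every limit joining $\lambda$. By lemma 8(b) and (c),
$$\lambda\big((A_k\times A_k)\setminus(A\times A)\big)\leq\tfrac23\,\lambda(A_k\times A_k).$$
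Hence $\lambda(A\times A)>0$. Together with lemma 9, this proves the assumption for all countable $\alpha$.

Now take $X,Y,A,B$ as in theorem 1, with $X$ of height at most $\alpha$. We use the preceding notation in the disjoint union of $X$ and $Y$. Put $g=\E(1_B|\D_\alpha(Y))$ and $B^*=\{g>0\}$. Almost every point of $B$ is in $B^*$. The assumption applies to $X$ and the factor $\D_\alpha(Y)$. So for $x\in A$ and $y\in B$, each outside a null set, every limit joining $\lambda$ of $(x,y)$ charges $A\times B^*$. By lemma 8(b) and (c),
$$\lambda(A\times B)=\int1_A\otimes g\,d\lambda>0 .$$
By \eqref{min} this gives $\underline d((x,y);A,B)>0$, as required. \qed

\section{Proof of theorem 2}

Suppose that the conclusion fails. Then there are intervals $I_N$, with lengths tending to infinity, on which the averages of $\mu(A\cap T^{-n}A\cap S^{-n}A)$ tend to $0$. Every F\o lner sequence has a tempered subsequence, and the pointwise ergodic theorem holds along tempered sequences \cite{L2}. So we may assume that section 4 applies to $(I_N)$.

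Take $Y=X$ and $B=A$. Almost every $x\in A$ lies in $A'\cap B'$, and we may use the pair $(x,x)$. By Fatou's lemma
\[
\begin{aligned}
&\liminf_N\frac1{|I_N|}\sum_{n\in I_N}\mu(A\cap T^{-n}A\cap S^{-n}A)\\
&\qquad\geq\int_A\liminf_N\frac1{|I_N|}\sum_{n\in I_N}1_A(T^nx)1_A(S^nx)\,d\mu(x)>0 .
\end{aligned}
\]
This is a contradiction. \qed

\end{document}
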